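# A short proof of Rellich's theorem and the limiting absorption bounds for long-range Dirac operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arita and Ito proved Rellich's theorem and locally uniform resolvent bounds in the Agmon–Hörmander spaces for Dirac operators with long-range perturbations. Under the same hypotheses, we derive both results from one a priori inequality for test functions. The proof consists of two short commutator computations and two choices of weight. It uses no exponential decay, no unique continuation theorem and no compactness argument.

## 1. Statement and background

Let $d\ge1$, and let $\alpha_1,\dots,\alpha_d$ be Hermitian $n\times n$ matrices with $\alpha_j\alpha_l+\alpha_l\alpha_j=2\delta_{jl}$. On $L^2(\mathbb R^d;\mathbb C^n)$ consider
$$H=D+q,\qquad D=-i\alpha\cdot\nabla .$$
Write $r=|x|$, $f=(1+r^2)^{1/2}$ and $\dot u=x\cdot\nabla u$.

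**Assumption A.** We have $q=q_0+q_1+q_2$ with Hermitian matrix-valued functions $q_0,q_1\in C^1$ and $q_2\in L^\infty$. The matrix $\tilde q_0=\alpha_jq_0\alpha_j$ does not depend on $j$. For some $\rho\in(0,1]$,
$$|\nabla q_0|+|q_1|^2+|q_2|\le Cf^{-1-\rho},\qquad |\dot q_1|\le Cf^{-\rho}.$$

Then $q$ is bounded, so $H$ is self-adjoint on the Sobolev space $H^1$. Put
$$m_+=\limsup_{|x|\to\infty}\max\operatorname{spec}q_0(x),\qquad m_-=\liminf_{|x|\to\infty}\min\operatorname{spec}q_0(x).$$
Throughout, $R$ ranges over $1,2,4,\dots$, and $\Omega_R=\{R\le f<2R\}$. The Agmon–Hörmander norms are
$$\|\psi\|_{\mathcal B}=\sum_R R^{1/2}\|\psi\|_{L^2(\Omega_R)},\qquad \|\phi\|_{\mathcal B^*}=\sup_R R^{-1/2}\|\phi\|_{L^2(\Omega_R)}.$$
The space $\mathcal B_0^*$ consists of those $\phi\in\mathcal B^*$ with $R^{-1/2}\|\phi\|_{L^2(\Omega_R)}\to0$. The modified radius used in [AI] is comparable to $f$. So these are the spaces of [AI], and Assumption A is [AI, Assumption 1.1].

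**Theorem 1.** *Suppose Assumption A, and let $I\subset\mathbb R\setminus[m_-,m_+]$ be a compact interval.*

**(a) Limiting absorption bounds.** *There is $C$ such that, for all $z\in\mathbb C$ with $\operatorname{Re}z\in I$ and all $\phi\in H^1$,*
$$\|\phi\|_{\mathcal B^*}+\|\nabla\phi\|_{\mathcal B^*}\le C\|(H-z)\phi\|_{\mathcal B}.$$

**(b) Rellich's theorem.** *Let $\lambda\in I$, and let $\phi\in L^2_{\rm loc}$ solve $(H-\lambda)\phi=0$ in the sense of distributions. If*
$$\liminf_{R\to\infty}R^{-1/2}\|\phi\|_{L^2(\Omega_R)}=0,$$
*in particular if $\phi\in\mathcal B_0^*$, then $\phi=0$.*

**(c)** *The spectrum of $H$ outside $[m_-,m_+]$ is purely absolutely continuous.*

This contains the two main theorems of Arita and Ito [AI, Theorems 1.3 and 1.5] at full strength.

### Previous work

Limiting absorption for Dirac operators goes back to Yamada [Y]. Long-range potentials were treated by Vogelsang [V] and Gâtel–Yafaev [GY]. According to [AI], the largest space previously known to contain no generalized eigenfunctions was $L^2_{-1/2}(\mathbb R^3)$, by [V]. Berthier–Georgescu [BG] excluded embedded eigenvalues using exterior Carleman estimates and unique continuation. Boussaïd–Comech [BC] extended those estimates to all dimensions.

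In the generality above, the only earlier proof I know is that of [AI], which follows Ito–Skibsted [IS]. It has four stages.

1. A commutator estimate with a five-parameter weight is bootstrapped to show that solutions in $\mathcal B^*_0$ decay super-exponentially.
2. A second commutator estimate shows that such solutions have compact support.
3. A cited unique continuation theorem shows that they vanish.
4. A third commutator estimate and a compactness argument give the resolvent bounds, by contradiction with Rellich's theorem.

### What is new

The contribution is the proof. We reverse the logical order: we prove (a) directly, including for real $z$, and (b) follows by applying (a) to a cutoff of $\phi$. This removes the bootstrap, the unique continuation theorem and the compactness argument.

The long positivity computations in [AI, Lemmas 2.7, 2.9 and 3.3] are replaced by Lemma 3 below, which rests on the fact that dilations commute with rotations. All commutators act on test functions, so no domain questions arise. As by-products, the constant in (a) is effective, and (b) needs no a priori growth bound.

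Several ideas are borrowed. Lemma 2 is the standard weighted virial identity, and the weight in Section 4 is a variant of the one in [IS, AI]. Polar decomposition of $D$ is a classical route to Carleman estimates; compare [KY]. Joining a Carleman estimate to an estimate at infinity is a known strategy for second-order operators [B, RT, Da].

Section 6 is a supplement, not needed for Theorem 1. It derives the massless radiation bounds from the same two lemmas, under a commutation hypothesis slightly stronger than that of [AI].

## 2. Two lemmas

### Reductions and notation

Replacing $(\alpha,q,z)$ by $(-\alpha,-q,-z)$ if necessary, we assume $I\subset(m_+,\infty)$. Fix $m$ with $m_+<m<\min I$. Then $q_0\le m$ outside a ball. Take $\zeta\in C_c^\infty(\mathbb R^d;[0,1])$ equal to $1$ on that ball. Replace $q_0$ by $\zeta m+(1-\zeta)q_0$, and move the difference into $q_2$. This preserves Assumption A, and now $q_0\le m$ everywhere.

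For $\lambda\in I$ put
$$\Lambda=\lambda-q_0,\qquad G=(\lambda-\tilde q_0)^{-1}=\alpha_j\Lambda^{-1}\alpha_j,\qquad X=\alpha\cdot x .$$
The matrices $\Lambda$ and $G$ are bounded and uniformly positive, and $|\nabla G|\le Cf^{-1-\rho}$. Moreover $X^2=r^2$, $GX\Lambda=X$, and $G$ commutes with each product $\alpha_j\alpha_l$.

The anticommutation relations give
$$iXD=A-K,\qquad A=x\cdot\nabla+\frac d2,\qquad K=\frac d2-\sum_{j<l}\alpha_j\alpha_l(x_j\partial_l-x_l\partial_j). \tag{1}$$
Here $A$ is skew-symmetric and $[D,A]=D$. The operator $K$ is symmetric, and it commutes with $A$ and with radial functions.

We write $\langle\cdot,\cdot\rangle$ for the inner product of $\mathbb C^n$, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2$. Constants, including those in $\lesssim$ and $O(\cdot)$, never depend on $\lambda\in I$, on $\phi$ or on $R$.

In Sections 2–4, $\phi\in C_c^\infty(\mathbb R^d;\mathbb C^n)$. Set
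$$g=(H-\lambda)\phi,\qquad U=|\phi|+|\nabla\phi|,\qquad S=\int|g|\,U .$$
Our goal is the inequality $\|U\|_{\mathcal B^*}^2\lesssim S$. Note that $|g|\lesssim U$, so $\|g\|^2\lesssim S$. Also
$$D\phi=\Lambda\phi+g-(q_1+q_2)\phi,\qquad |q_1+q_2|\lesssim f^{-(1+\rho)/2}\le f^{-\rho}. \tag{2}$$
If $b>0$ is smooth and $|\nabla b|\lesssim b$, then the identity $\|\nabla(b\phi)\|=\|D(b\phi)\|$ and (2) give
$$\|bU\|\lesssim\|b\phi\|+\|bg\|. \tag{3}$$

Both lemmas concern the densities
$$\ell=\langle\phi,\Lambda\phi\rangle\gtrsim|\phi|^2,\qquad e=\operatorname{Re}\langle x\cdot\nabla\phi,\,iX\phi\rangle .$$
Since $iX$ is skew-Hermitian, $e$ does not change if a real multiple of $\phi$ is added to $x\cdot\nabla\phi$. The constants in the two lemmas do not depend on the weights $W$ and $a$.

### The virial identity

**Lemma 2.** *Let $W\ge0$ be smooth and radial, with $\nabla W=w\,x$. Put $A_W=WA+\frac12\dot W$. Then*
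$$\int(W\ell+we)=2\operatorname{Re}(g-q_2\phi,A_W\phi)+O\Big(\int W|\phi|\,\big(|g|+f^{-\rho}|\phi|\big)\Big).$$

*Proof.* The operator $P=D+q_0+q_1-\lambda$ is symmetric, $A_W$ is skew-symmetric, and $P\phi=g-q_2\phi$. Hence $2\operatorname{Re}(g-q_2\phi,A_W\phi)=\operatorname{Re}(\phi,[P,A_W]\phi)$, where
$$[P,A_W]=WD-iwXA-\tfrac i2\,\alpha\cdot\nabla\dot W-W(\dot q_0+\dot q_1).$$
By (2), the first term contributes $\int W\ell$ up to the stated error. The second contributes $\int we$. The third is a skew-Hermitian matrix and contributes nothing. The fourth is $O(Wf^{-\rho})$. ∎

### Positivity

For a free plane wave of positive energy one has $0\le e\le r^2\ell$. The next lemma says that both inequalities survive after integration against a radial weight.

**Lemma 3.** *Let $a>0$ be smooth and radial. Put*
$$h=\dot a/a,\qquad v=a\phi,\qquad Z=Av,\qquad Y=iX\Lambda v,\qquad \varepsilon=ra\big(|g|+f^{-(1+\rho)/2}|\phi|\big).$$
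*Then, with constants $c,C>0$,*
$$\int a^2e\ \ge\ c\|Z\|^2+\tfrac12(v,\dot hGv)-C\int\varepsilon^2, \tag{4}$$
$$\int a^2(r^2\ell-e)\ \ge\ c\|Y-Z\|^2+\tfrac12(v,\dot hGv)-C\int\varepsilon\,(\varepsilon+r|v|). \tag{5}$$

*Proof.* Since $GY=iXv$, we have $\operatorname{Re}(Z,GY)=\int a^2e$ and $(Y,GY)=\int a^2r^2\ell$. So, with $J=\operatorname{Re}(Z,G(Y-Z))$,
$$\int a^2e=(Z,GZ)+J,\qquad \int a^2(r^2\ell-e)=(Y-Z,G(Y-Z))+J. \tag{6}$$

It remains to compute $J$. Let $B=K+h$, a symmetric operator with $[A,B]=\dot h$. By (1), $Z-Bv=iaXD\phi$. By (2), therefore,
$$Y-Z=-Bv+O(\varepsilon)\quad\text{pointwise}. \tag{7}$$
Integration by parts gives
$$2\operatorname{Re}(Z,GBv)=(v,(BGA-AGB)v)=-(v,\dot hGv)+(v,[B,G]Z)-(v,[A,G]Bv).$$
Because $G$ commutes with the products $\alpha_j\alpha_l$, both $[A,G]$ and $[B,G]$ are multiplications by matrices of size $O(rf^{-1-\rho})$. By (7), $|Bv|\lesssim|Z|+r|v|+\varepsilon$. So the integrands of the last two terms are bounded by a constant times
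$$rf^{-1-\rho}|v|\,\big(|Z|+r|v|+\varepsilon\big)\le\varepsilon|Z|+2\varepsilon^2 .$$
Using (7) once more, we obtain
$$J=\tfrac12(v,\dot hGv)+O\Big(\int(\varepsilon|Z|+\varepsilon^2)\Big).$$
Insert this in (6). Young's inequality gives (4). It also gives (5), after the bound $|Z|\le|Y-Z|+Cr|v|$. ∎

## 3. A growing weight

**Proposition 4.** *There is $k\ge1$, independent of $\phi$ and $\lambda$, such that $\|U\|\lesssim\|f^kg\|$.*

*Proof.* For a parameter $\tau\ge1$ take
$$h=\tau(1-f^{-\rho}),\qquad a=\exp\int_0^r\frac{h(s)}s\,ds,\qquad W=\int_0^r s\,a(s)^2\,ds .$$
Until $\tau$ is fixed, constants do not depend on it. These weights are smooth functions of $r^2$, and
$$\dot a/a=h,\qquad w=a^2,\qquad \dot h=\rho\tau r^2f^{-2-\rho}.$$
From $0\le h\le\tau r^2/f^2$ we get $1\le a\le f^\tau$. Since $a$ increases, $\frac12r^2\le W\le\frac12r^2a^2$. We also have
$$hW\le\tfrac12r^2a^2\le(1+h)W. \tag{8}$$
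Indeed, $h$ is concave in $r^2$ and vanishes at $0$, so $h/r^2$ decreases. Hence $hW\le r^2\int_0^r(h/s)a^2\,ds=\frac12r^2(a^2-1)$. The second inequality holds because $\frac12r^2a^2=\int_0^r(1+h)sa^2\,ds$ and $h$ increases.

Now $A_W\phi=(W/a)Z+(\frac12r^2a^2-hW)\phi$. By (8), $|A_W\phi|\le rW^{1/2}|Z|+W|\phi|$. Lemma 2 and Young's inequality therefore give
$$\int(W\ell+a^2e)\le c\|Z\|^2+C\int W\big(f^2|g|^2+f^{-\rho}|\phi|^2\big),$$
with $c$ as in (4). Inserting (4), we find
$$\int\mu|\phi|^2\lesssim\int\nu|\phi|^2+\int f^4a^2|g|^2, \tag{9}$$
where
$$\mu=W+\tau r^2a^2f^{-2-\rho},\qquad \nu=Wf^{-\rho}+r^2a^2f^{-1-\rho}.$$

We compare $\nu$ with $\mu$ in two ways. By (8), $W\ge r^2a^2/(4\tau)$, so the arithmetic–geometric mean inequality gives $\mu\ge r^2a^2f^{-1-\rho/2}$. Hence $\nu\le2f^{-\rho/2}\mu$. Also $\nu\le2r^2a^2\le2\tau^{-1}f^3\mu$. Thus
$$\nu\le2\min\{f^{-\rho/2},\,f^3/\tau\}\,\mu .$$
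The minimum tends to $0$ uniformly in $x$ as $\tau\to\infty$. Fix $\tau$ so large that the $\nu$ term in (9) can be absorbed. Since $\mu\ge r^2/2$, we get $\|r\phi\|\lesssim\|f^{\tau+2}g\|$.

Finally, $\operatorname{Re}(\phi,A\phi)=0$ gives $\frac d2\|\phi\|^2\le\|r\phi\|\,\|U\|$. By (3) with $b=1$, $\|U\|^2\lesssim\|r\phi\|\,\|U\|+\|g\|^2$. The proposition follows with $k=\tau+2$. ∎

## 4. A bounded weight

**Proposition 5.** *For each $N>1$ there are $r_0$ and $C_N$ such that, for all $R$,*
$$\frac1R\int_{\Omega_R}U^2\le C_N\Big(S+R^{-N}\int_{f\le r_0}U^2\Big).$$

*Proof.* Constants here may depend on $N$. Take
$$t=\frac1{1+(f/R)^{\rho/2}},\qquad W=\frac{(1-t)^{2N/\rho}}f,\qquad\text{and put}\quad \mathcal E=S+\int Wf^{-\rho}U^2 .$$
As functions of $f$, these satisfy
$$f\partial_f\log t=-\tfrac\rho2(1-t),\qquad f\partial_f\log(1-t)=\tfrac\rho2t. \tag{10}$$
Therefore
$$w=\frac{(Nt-1)W}{f^2}=a_1^2-a_2^2,\qquad\text{where}\quad a_1^2=\frac{(N-1)tW}{f^2},\quad a_2^2=\frac{(1-t)W}{f^2}.$$

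Apply (4) with $a=a_1$ and (5) with $a=a_2$. On radial functions $x\cdot\nabla=(1-f^{-2})f\partial_f$. So in both cases (10) shows that $\dot h$ is a fixed polynomial in $t$ and $f^{-2}$, and is bounded uniformly in $R$. Since $a^2\lesssim W/f^2$ and $W\le1$, the last two terms of (4) and of (5) are $O(\mathcal E)$. Adding the two inequalities gives
$$\int we\ge-\int a_2^2r^2\ell-C\mathcal E\ge-\int(1-t)W\ell-C\mathcal E .$$

The right side of Lemma 2 is also $O(\mathcal E)$, because $|A_W\phi|\lesssim fWU$ and $fW\le1$. Hence $\int tW\ell\lesssim\mathcal E$. By (10) we may apply (3) with $b^2=tW\le1$, and obtain
$$\int tWU^2\lesssim S+\int Wf^{-\rho}U^2 .$$

Since $t\ge\frac12f^{-\rho/2}$, the part of the last integral over $\{f>r_0\}$ can be absorbed on the left, for some $r_0$ independent of $R$. On $\{f\le r_0\}$ we have $W\le(r_0/R)^N$. On $\Omega_R$ we have $\frac13\le t\le\frac12$, so $tW\gtrsim1/R$. ∎

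## 5. Proof of Theorem 1

Fix a smooth function $\chi\colon\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. With $\chi_R=\chi(f/R)$,
$$(H-\lambda)(\chi_R\phi)=\chi_Rg-i(\alpha\cdot\nabla\chi_R)\phi,\qquad|\nabla\chi_R|\lesssim R^{-1}\mathbf 1_{\Omega_R}. \tag{11}$$

Take $k$ from Proposition 4, and $r_0$ from Proposition 5 with $N=2k$. Let $\phi\in C_c^\infty$ and $M=\int_{f\le r_0}U^2$. For $R>r_0$, apply Proposition 4 to $\chi_R\phi$, and then Proposition 5 to $\phi$:
$$M\lesssim R^{2k}\|g\|^2+R^{2k-2}\int_{\Omega_R}U^2\lesssim R^{2k}S+R^{-1}M .$$
Choosing one sufficiently large $R$ gives $M\lesssim S$. Proposition 5, now used for every $R$, yields
$$\|U\|_{\mathcal B^*}^2\lesssim S=\int|(H-\lambda)\phi|\;U. \tag{12}$$
Both sides are continuous in the $H^1$ norm, so (12) holds for all $\phi\in H^1$. So does (3) with $b=1$.

**(a)** Let $\phi\in H^1$, $z=\lambda+i\Gamma$ and $\psi=(H-z)\phi\in\mathcal B$, so that $g=\psi+i\Gamma\phi$. Since $H$ is symmetric,
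$$\|g\|^2+\Gamma^2\|\phi\|^2=\|\psi\|^2\le\|\psi\|_{\mathcal B}^2,\qquad|\Gamma|\,\|\phi\|^2=|\operatorname{Im}(\phi,\psi)|\le\|\psi\|_{\mathcal B}\|U\|_{\mathcal B^*}. \tag{13}$$
Together with $\|U\|\lesssim\|\phi\|+\|g\|$, this gives
$$S\le\|\psi\|_{\mathcal B}\|U\|_{\mathcal B^*}+|\Gamma|\,\|\phi\|\,\|U\|\lesssim\|\psi\|_{\mathcal B}\|U\|_{\mathcal B^*}+\|\psi\|_{\mathcal B}^2. \tag{14}$$
As $\|U\|_{\mathcal B^*}\le\|U\|<\infty$, (12) and (14) imply $\|U\|_{\mathcal B^*}\lesssim\|\psi\|_{\mathcal B}$.

**(b)** Identity (11) holds in the sense of distributions, with $g=0$. Thus $\chi_R\phi$ and $D(\chi_R\phi)$ lie in $L^2$, so $\chi_R\phi\in H^1$. By (a) with $z=\lambda$,
$$\|\chi_R\phi\|_{\mathcal B^*}\lesssim R^{-1/2}\|\phi\|_{L^2(\Omega_R)}.$$
The right side tends to $0$ along a sequence $R\to\infty$. Hence $\phi=0$.

**(c)** For $\psi\in\mathcal B$, part (a) bounds $(\psi,(H-z)^{-1}\psi)$ uniformly for nonreal $z$ with $\operatorname{Re}z\in I$. By Stone's formula, the spectral measure of $\psi$ has a bounded density on the interior of $I$. Since $\mathcal B$ is dense in $L^2$ and $I$ is arbitrary, (c) follows. ∎

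## 6. Supplement: radiation bounds in the massless case

Let $\alpha_r=X/r$ and $p_r=-i\partial_r$.

**Theorem 6.** *In the setting of Theorem 1, assume also that*
$$|q_0-\tilde q_0|\lesssim f^{-\rho},\qquad|[q_0+\tilde q_0,\,q_0+q_1]|\lesssim f^{-1-\rho}. \tag{15}$$
*Let $0<\kappa<\rho/2$. For $z=\lambda+i\Gamma$ with $\lambda\in I$ and $\Gamma\ne0$, put $s=\operatorname{sgn}\Gamma$ and $\phi=(H-z)^{-1}\psi$. Then, uniformly in $z$,*
$$\|f^{\kappa-1/2}(1-s\alpha_r)\phi\|+\|f^{\kappa-1/2}(p_r-\alpha_r(z-q_0))\phi\|\lesssim\|f^{\kappa+1/2}\psi\| .$$

This is the conclusion of [AI, Theorem 1.9]. That theorem is stated with $q_1$ in place of $q_0+q_1$ in (15). The two hypotheses coincide when $q_0$ commutes with $\tilde q_0$, in particular for an electric potential plus a mass term. I make no claim about the radiation bounds when $[q_0,\tilde q_0]$ is not $O(f^{-1-\rho})$.

*Proof.* The reductions of Section 2 do not affect (15). By Theorem 1(a), they do not affect the conclusion either. Let $E=\|f^{\kappa+1/2}\psi\|<\infty$.

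Applying $\|u\|_{H^1}\le C_z\|(H-z)u\|$ to $u=\chi_Rf^{\kappa+1/2}\phi$ and letting $R\to\infty$ shows that $f^{\kappa+1/2}\phi\in H^1$. By density we may therefore assume $\phi\in C_c^\infty$. Since $2\kappa<\rho$, Theorem 1(a), (13) and (14) give
$$S+\int f^{2\kappa-1-\rho}U^2+(|\Gamma|+\Gamma^2)\|\phi\|^2\lesssim E^2. \tag{16}$$

Take $W=f^{2\kappa-1}$ and $a^2=W/f^2$, so that $w=-(1-2\kappa)a^2$. Apply Lemma 2 and (5). As in Section 4, the error terms and the $q_2$ term are $O(S+\int Wf^{-\rho}U^2)$. Hence
$$2\kappa\int W\ell+c\|Y-Z\|^2\le2\operatorname{Re}(g,A_W\phi)+CE^2. \tag{17}$$

The matrix $\Lambda_0=\lambda-\frac12(q_0+\tilde q_0)=\Lambda+O(f^{-\rho})$ is uniformly positive and commutes with every $\alpha_j$. For $T=isf^{2\kappa}\Lambda_0$, (15) and (16) give
$$2\operatorname{Re}(g,T\phi)=(\phi,[H,T]\phi)=2\kappa s\,(\phi,Wf^{-1}X\Lambda_0\phi)+O(E^2).$$
Subtract this from (17). The matrix $\Pi=1-sX/f$ satisfies $0\le\Pi\le2$ and commutes with $\Lambda_0$, so $\Lambda_0\Pi\gtrsim\Pi^2$. We obtain
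$$Q^2:=\|W^{1/2}\Pi\phi\|^2+\|Y-Z\|^2\lesssim\operatorname{Re}\big(\psi+i\Gamma\phi,(A_W-T)\phi\big)+CE^2 .$$

By (1), $A_W-iWXD$ is symmetric. By (2), $D\phi=(\Lambda_0+i\Gamma)\phi+\psi+O(f^{-\rho}|\phi|)$. With (16), these facts give
$$\operatorname{Re}\big(i\Gamma\phi,(A_W-T)\phi\big)=-|\Gamma|\,(\phi,f^{2\kappa}\Lambda_0\Pi\phi)+O(E^2)\le CE^2 .$$
For the term containing $\psi$, use the pointwise identity
$$f^{-\kappa-1/2}(A_W-T)\phi=Z-Y-isW^{1/2}\Lambda_0\Pi\phi+O(f^{-\rho}W^{1/2}|\phi|).$$
It follows that $Q^2\lesssim EQ+E^2$, so $Q\lesssim E$.

For $r\ge1$ we have $\Pi=1-s\alpha_r+O(f^{-2})$ and $Z-Y=iar(p_r-\alpha_r\Lambda)\phi+O(a|\phi|)$, with $ar$ comparable to $W^{1/2}$. These two errors, the region $r\le1$, and the replacement of $\lambda$ by $z$ are all controlled by (16). ∎
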